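# Translational packing of convex polyhedra has no constant-factor approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alt and Scharf showed that a minimum-volume container for convex polyhedra in $\mathbb R^3$ can be approximated within a constant factor when rotations are allowed. Whether the same holds under translations has remained open. We show that it does not, unless SAT has randomized algorithms running in time $2^{n^\varepsilon}$ for every $\varepsilon>0$. This holds already for parallelepipeds, and for both boxes and convex containers. Assuming a Kakeya estimate with polylogarithmic loss, the same reduction gives hardness $(\log n)^c$, matching the known algorithm up to the exponent.

## 1. Introduction

Given $n$ convex polyhedra in $\mathbb R^3$, we want to translate them, with disjoint interiors, into a container of minimum volume. The container is either an axis-parallel box or an arbitrary convex body.

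### Previous results

Alt and Scharf [1] set out to show that three-dimensional container problems belong to APX. They gave constant-factor approximations for convex polyhedra under rigid motions and for axis-parallel cuboids under translations. The latter factor is now $3+\varepsilon$ [4]. Under translations, constant factors are also known for convex polygons in the plane [2, 3] and for unit disks in space [5].

Whether general convex polyhedra admit a constant factor under translations has been asked repeatedly; see [5, 6, 7]. The best algorithm is due to Aamand, Abrahamsen and Bartlmae [6]. Its ratio is $n^{o(1)}$ by the Kakeya theorem of Wang and Zahl [9]. Two stronger Kakeya estimates announced by OpenAI improve the ratio to $O(\log^{69}n)$ and $O(\log^7 n)$, respectively.

To my knowledge, the only lower bound known for convex pieces was NP-hardness of the exact problem. APX-hardness is known for nonconvex polygons [8].

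### New results

**Theorem 1.** Suppose that, for either type of container, translational packing of parallelepipeds in $\mathbb R^3$ has a polynomial-time constant-factor approximation. Then $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{n^\varepsilon})$ for every $\varepsilon>0$. In particular, the randomized Exponential Time Hypothesis implies that the problem is not in APX.

A *$\delta$-tube* is the $\delta$-neighbourhood of a unit segment in $\mathbb R^3$. Let $\mathsf K(\delta,\lambda)$ be the least number such that
$$\delta^2\,\#\mathbb T\le \mathsf K(\delta,\lambda)\,|E|$$
whenever $\mathbb T$ is a family of $\delta$-tubes with $\delta$-separated directions and $|E\cap T|\ge\lambda|T|$ for all $T\in\mathbb T$. Wang and Zahl [9, Theorem 1.2] proved that for every $\varepsilon>0$ there is a $C_\varepsilon$ with
$$\mathsf K(\delta,\lambda)\le C_\varepsilon\,\delta^{-\varepsilon}\lambda^{-C_\varepsilon}.\tag{WZ}$$
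They state this for tubes in the unit ball. Grouping tubes by location removes that restriction.

**Theorem 2.** Assume that $\mathsf K(\delta,\lambda)\le C(\lambda^{-1}\log(1/\delta))^C$ for some constant $C$ and all $\delta\le 1/2$. Then there is a $c>0$ such that neither problem has a polynomial-time $(\log n)^c$-approximation, unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\operatorname{polylog}n})$.

The hypothesis of Theorem 2 follows from a Kakeya maximal inequality with polylogarithmic loss. According to [6], OpenAI has claimed such an inequality. I have not checked that claim, so Theorem 2 is stated conditionally. Under its assumptions, the best achievable ratio for boxes is $(\log n)^{\Theta(1)}$. The only deep inputs to Theorem 1 are (WZ) and the hardness of Label Cover.

Both theorems extend to every fixed dimension above three, and to bin and strip packing of small pieces (Section 6).

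### Outline

Think of the $x$-coordinate as time. The pieces are thin *planks*, which appear as small particles moving in the $yz$-plane. A plank moving through a bulk of much smaller particles clears a slit. Two planks can share a slit when their velocities relative to the bulk are parallel. Minimizing the wasted space thus becomes a problem of covering points by lines, which Section 2 shows to be hard.

The waste is only a tiny fraction $\eta$ of the volume. We amplify it by building the bulk recursively from the same construction, to depth about $1/\eta$ (Section 3).

The main difficulty is to prove that the waste of different depths adds up in an *arbitrary* packing, without losing a constant factor at each depth. Sections 4 and 5 do this by an energy increment argument.

**Conventions.** Logarithms are binary. Constants implied by $O(\cdot)$, $\lesssim$ and $\gtrsim$ are absolute. The gap parameter $G$, and hence also $R$ and $m$ below, exceeds a sufficiently large absolute constant.

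## 2. A hard covering problem in a grid

### 2.1 Hypergraph vertex cover

Write $\tau(\mathcal H)$ for the minimum size of a vertex cover of $\mathcal H$. The following is a version of the Lund–Yannakakis reduction [11].

**Lemma 3.** Given $G$ and a SAT formula of size $n_0$, one can construct a hypergraph $\mathcal H$ with $m$ vertices and nonempty edges of size at most $2A$, in time $2^An_0^{O(\log G)}$. Here $G\le A\le G^{O(1)}$ and $n_0\le m\le n_0^{O(\log G)}$. Moreover:

- **Yes case.** If the formula is satisfiable, then $\tau(\mathcal H)\le m/A$.
- **No case.** Otherwise $\tau(\mathcal H)\ge Gm/A$.

*Proof.* The PCP theorem and parallel repetition [10] give a biregular bipartite graph of size $n_0^{O(\log G)}$, with a map $\pi_{e,x}:[A]\to[A]$ for each edge $e$ and endpoint $x$. Labels $a,b$ satisfy $e=xy$ if $\pi_{e,x}(a)=\pi_{e,y}(b)$, and each edge is satisfiable on its own. In the Yes case, one labelling satisfies all edges. In the No case, every labelling satisfies less than a $1/(32G^2)$ fraction. By cloning vertices and labels, we may assume that the graph is regular, that it has at least $n_0$ vertices, and that $A\ge G$.

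The vertices of $\mathcal H$ are the pairs $(x,a)$. For each $e=xy$ and $T\subseteq[A]$, include the edge
$$\{(x,a):\pi_{e,x}(a)\in T\}\cup\{(y,b):\pi_{e,y}(b)\notin T\}.$$
A satisfying labelling is a cover of size $m/A$.

Conversely, a cover gives each $x$ a list of labels. Taking $T$ to be the complement of the image of the list of $x$ shows that every $e$ has a satisfying pair in its two lists. If the cover has size below $Gm/A$, then at least half of the edges have both lists of size at most $4G$. Random choices from the lists then satisfy at least a $1/(32G^2)$ fraction in expectation. ∎

### 2.2 Parameters

Set
$$R=8A,\qquad \mathcal J=\{R,\dots,2R-1\},\qquad N=m^{20R},\qquad L=RN,$$
$$h=R^{-2},\qquad d=h/L,\qquad \nu=\lceil\log(1/d)\rceil,\qquad s=\frac d{R^3\nu}.$$
Let $\kappa$ be a positive integer with
$$\mathsf K(s,R^{-6})\le\kappa\le m/R^6.\tag{1}$$
It is chosen in Section 6. With a large absolute constant $C_0$, fixed in Lemma 5, put
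$$\beta=\frac1{\kappa R^6},\qquad M=\frac{6\beta L}{A}=48\beta N,\qquad \eta=C_0RsM,\qquad k=\lceil1/\eta\rceil.$$
Then $2s\le\eta<1$ and $k=O(\kappa R^{11}\nu)$.

### 2.3 The grid instance

In the grid $[N]\times[L]$ with coordinates $(u,v)$, a *column* is a set $u=\text{const}$. A *line of direction $j\in\mathcal J$* is a nonempty set $v-ju=\text{const}$. Each direction has at most $3L$ lines, and each line contains at most a $1/L$ fraction of the grid.

Label all lines independently. A line is *blank* with probability $1-\beta$, and otherwise receives a uniformly random vertex of $\mathcal H$. Let $X$ be the set of grid points whose $R$ lines carry all the vertices of some edge of $\mathcal H$.

**Lemma 4.** With probability at least $9/10$:

- In the Yes case, $X$ can be covered using at most $M$ lines of each direction.
- In the No case, consider any cover of $X$ by at most $N/10$ columns and at most $L/100$ lines. For every $D\subseteq\mathcal J$ with $|D|=R/2$, at least $GRM/100$ of its lines have direction in $D$.

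The proof is a container argument in the spirit of [12]. Balogh and Solymosi [13] applied that method to points and lines.

*Proof.* In the Yes case, take the lines whose labels belong to a minimum vertex cover. Their expected number in each direction is at most $M/2$, so Chernoff's bound applies.

For the No case, put $\epsilon=\beta/(200m)\ge 1/(200m^2)$ and renumber the directions $1,\dots,R$. A *pattern* is a sequence of labels $(\xi_1,\dots,\xi_R)$ containing all the vertices of some edge. Fix a labelling and a cover. Let $S_j$ be the set of lines of direction $j$ in the cover, and let
$$I_j=\{(\ell,\text{label of }\ell):\ \ell\text{ has direction }j,\ \ell\notin S_j\}.$$

*Constructing containers.* We construct sets $C_1,\dots,C_R$ of (line, label) pairs. Call a point with lines $\ell_1,\dots,\ell_R$ *$j$-open* if its column is not in the cover and some pattern satisfies
$$(\ell_i,\xi_i)\in C_i\ \ (i<j),\qquad(\ell_i,\xi_i)\in I_i\ \ (i\ge j).$$
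No point is $1$-open. We maintain that at most $O_jL$ points are $j$-open, where $O_j=\sqrt N\,m^{4(j-1)}$.

A *witness* for a pair $(\ell,\xi)$ of direction $j$ is a point of $\ell$ that satisfies these conditions, except possibly the one for $i=j$, using a pattern with $\xi_j=\xi$. Put $\theta=\epsilon/(4O_j)$. Sample each column, and each line of direction greater than $j$, independently with probability
$$\theta^{1/(R-j+1)}\le m^{-10}.$$
A point *survives* if its column and all its lines of direction greater than $j$ are sampled. The points of any one line of direction $j$ survive independently, each with probability $\theta$. Let $C_j$ consist of the pairs of direction $j$ with no surviving witness.

Every witness for a pair in $I_j$ is $j$-open. Hence $\mathbb E|I_j\setminus C_j|\le\epsilon L/4$.

Every $(j+1)$-open point is a witness for a pair in $C_j$. A pair with $w$ witnesses contributes $w(1-\theta)^w\le1/\theta$ such points in expectation. The expected number of $(j+1)$-open points is therefore at most $3L(m+1)/\theta\le O_{j+1}L/4$.

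By Markov's inequality, some sample has size at most $16RLm^{-10}$, satisfies $|I_j\setminus C_j|\le\epsilon L$, and maintains the invariant. At the end, at most a tenth of the points are $(R+1)$-open.

*Counting containers.* The sets $C_j$ are determined by a record of the samples, their labels, and which sampled elements are in the cover. Over all labellings and covers, the number of possible records is at most
$$\exp\big(O(R^3Lm^{-10}\log m)\big)\le e^{\epsilon L}.$$
Let $Z_j$ be the set of pairs of direction $j$ outside $C_j$. Let $\operatorname{wt}(Z_j)$ be the sum of the probabilities of their labels.

For a fixed record with $\operatorname{wt}(Z_j)\ge16\epsilon L$, the labelling realizes at least $\operatorname{wt}(Z_j)/2$ pairs of $Z_j$, except with probability $e^{-2\epsilon L}$. Take a union bound over all records and all $j$. For the record of a cover, at most $|S_j|+\epsilon L$ pairs of $Z_j$ are realized. So, with probability at least $9/10$, every cover satisfies
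$$\operatorname{wt}(Z_j)\le2|S_j|+16\epsilon L\qquad\text{for all }j.$$

*Decoding.* Choose a uniformly random grid point. The probability that $(\ell_j,\text{blank})\in Z_j$ for some $j$ is at most $2\sum_j\operatorname{wt}(Z_j)/L\le1/10$. With probability at least $7/10$, this does not happen, the column is not in the cover, and the point is not $(R+1)$-open.

At such a point, consider the vertices $\xi$ with $(\ell_j,\xi)\in Z_j$ for more than $R/4$ directions $j\in D$. They form a vertex cover. Otherwise, we could greedily give the at most $R/4$ vertices of an uncovered edge distinct directions $j\in D$ with $(\ell_j,\xi)\in C_j$. Putting blanks elsewhere would show that the point is $(R+1)$-open.

The expected number of pairs $(j,\xi)$ with $j\in D$, $\xi$ a vertex and $(\ell_j,\xi)\in Z_j$ therefore gives
$$\frac7{10}\cdot\frac R4\,\tau(\mathcal H)\le\frac m{\beta L}\sum_{j\in D}\operatorname{wt}(Z_j)\le\frac{2m}{\beta L}\sum_{j\in D}|S_j|+\frac R{25}.$$
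Hence $\sum_{j\in D}|S_j|\ge R\beta L\,\tau(\mathcal H)/(16m)\ge GRM/96$. ∎

From now on, assume that the conclusion of Lemma 4 holds.

## 3. The packing instance

Put
$$\Lambda=s^{-2},\qquad Q=s^{-4},\qquad W=s^{-7},\qquad\omega=W^{-2}.$$
Note that $1/s$ is an integer multiple of $R$. "Vertical" refers to the $z$-direction.

**Planks.** Take an integer $c\in[Q/32,Q/16)$ and a point $(u,v)\in X$. Let $p$ be $1/(1+ud)$ rounded down to a multiple of $s$, and let $q=c+vd$. The corresponding *basic plank* is the parallelepiped
$$\{0\le x\le12,\quad|y-px|\le s,\quad|z-qy|\le s\}.$$
We have $0.9\le p\le1$, $0<q-c\le h$ and $ud\le h/R$. For $j\in\mathcal J$,
$$q-j/p=r+O(Rs),\qquad\text{where } r=c-j+(v-ju)d.\tag{2}$$
The number $r$ depends only on $c$ and on the line of direction $j$ through $(u,v)$.

**Recursion.** For $j\in\mathcal J$ and integers $0\le b<(1-s)W^{10}$ and $0\le f<(1-\eta/2)W^4/R$, define
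$$\Phi_{j,b,f}(x,y,z)=\big(x,\ \omega y,\ jx+\omega^6(z+b\Lambda x+t_fy)\big),\qquad t_f=Q\sum_{\iota=0}^3f_\iota\,\omega^{-\iota},$$
where $f_0,\dots,f_3$ are the base-$W$ digits of $f$. Each map has determinant $\omega^7$. The number of maps is between $(1-\eta)\omega^{-7}$ and $\omega^{-7}$.

A *module of depth $i$* is a composition of $i$ of these maps. The instance $\mathcal I_k$ consists of the images of all basic planks under all modules of depth less than $k$. A module together with a value of $c$ is called a *copy*. The planks of a copy correspond to the points of $X$.

**Lemma 5.** In the Yes case, $\mathcal I_k$ packs into $\mathsf B=[0,12]\times[0,14R]\times[0,Q]$.

*Proof.* By induction on the depth, it suffices to pack into $\mathsf B$ the basic planks and one translate of each $\Phi_{j,b,f}(\mathsf B)$.

Divide the $y$-range into $R$ lanes of width $14$, indexed by $j\in\mathcal J$. Let $\bar y\in[0,14]$ be the coordinate within a lane. Assign each point of $X$ to a line of the cover from Lemma 4. If that line has direction $j$, place the point's planks in lane $j$ as
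$$|\bar y-p(x+1)|\le s,\qquad|z-q\bar y|\le s.$$
These planks lie in the lane and have $\bar y\ge1/2$. They are disjoint, because any two differ by at least $d$ in $q$ or by at least $d/2$ in $p$.

In lane $j$, use the coordinate $\bar z=z-jx$. By (2), the planks project into at most $MQ$ strips
$$|\bar z-j-r\bar y|\le O(Rs)$$
of the $(\bar y,\bar z)$-plane. Divide $[0,14]\times[0,Q]$ into $W^4/R$ cells of size $14R\omega\times Q\omega$. Discard the cells that meet a strip or the region $\bar z>Q-24R$. On a cell, $\bar z-r\bar y$ varies by at most $s$. The discarded area is therefore $O(MQRs+R)$. For large $C_0$, this is at most an $\eta/2$ fraction of the total.

Give each $f$ its own remaining cell. Measure $\bar y$ and $\bar z$ from its corner, in units $\omega$ and $\omega^6$ respectively. In these coordinates $(y',z')$, the cell is $[0,14R]\times[0,QW^{10}]$. Place $\Phi_{j,b,f}(\mathsf B)$ at
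$$bQ\le z'-b\Lambda x-t_fy'\le(b+1)Q.$$
These sets have disjoint interiors for $x\ge0$. They fit in the cell because $t_f\le2QW^7$ and
$$(1-s)W^{10}(Q+12\Lambda)+28RQW^7\le QW^{10}.\qquad∎$$

### Directions of deeper planks

The *depth-$i$ coordinates* are $(x,\,y/\omega^i,\,z/\omega^{6i})$. In them, a module of depth $i$ is a shear $(x,y,z)\mapsto(x,y,z+\sigma x+ty)$. Appending $\Phi_{j,b,f}$ gives a module of depth $i+1$ with parameters
$$\big(\omega^{-6}(\sigma+j)+b\Lambda,\ \ \omega^{-5}t+t_f\big).$$
By induction, distinct modules of the same depth have distinct pairs $(\sigma,t)\in\Lambda\mathbb Z\times Q\mathbb Z$.

**Lemma 6.** Work in depth-$i$ coordinates. Let $P$ be a plank of depth $i$, whose middle plane has gradient $(\sigma,t+q)$. Let $(1,p',v')$ be the long direction of any deeper plank. Then $0<p'\le\omega$, and the *relative slope*
$$e=v'-\sigma-(t+q)p'$$
satisfies one of the following:

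- $|e-j|\le s^2$ for some $j\in\mathcal J$. We say the direction has *type $j$*.
- $|e|\ge\Lambda/2$. We say it is *steep*.

The classification depends on $P$ only through its module.

*Proof.* Let the deeper plank have depth $l$. Then $p'=p^*\omega^{l-i}$ with $p^*\in s\mathbb Z\cap(0,1]$. Its middle plane has gradient
$$\big(\sigma^*+j+O(\Lambda\omega),\ \ t^*+O(Q\omega)\big)$$
for some $\sigma^*\in\Lambda\mathbb Z$ and $j\in\mathcal J$. Both $t/Q$ and $t^*/Q$ are sums of distinct integer powers of $\omega$, with integer coefficients in $[0,W)$.

Expand $(t^*-t)p'$ in powers of $\omega$. The terms with nonpositive exponent are multiples of $Qs$, and hence of $\Lambda$. The other terms total at most $2QW\omega=2s^3$ in absolute value. Thus $e\in j+\Lambda\mathbb Z+O(s^3)$. Changing $P$ within its module changes $e$ by at most $Q\omega$. ∎

## 4. A potential that bounds the volume

**Proposition 7.** In the No case, the union $U$ of any translational packing of $\mathcal I_k$ satisfies
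$$|U+[-1,1]e_3|\ \gtrsim\ \frac G{\log^2R}\,|\mathsf B|,$$
where $e_3$ is the vertical unit vector.

**A common $x$-range.** For each plank, choose an integer $\iota$ such that $[\iota-5,\iota+5]$ lies in the interior of its $x$-range. Translate the plank by $(-\iota,0,\iota Z)$, where $Z$ is very large. The result is a packing in which every plank spans $[-5,5]$. Let $U'$ be the part with $0\le x\le1$ of its vertical $1$-neighbourhood. Then $|U'|\le|U+[-1,1]e_3|$. We work with this new packing.

**Needles and flows.** The *sheet* of a basic plank is the relative interior of its section $z=qy$. Sheets of other planks are the corresponding images. The sheets in a packing are pairwise disjoint. A *fibre* is a maximal segment of a sheet in its long direction.

A *needle of level $i$* is obtained from a fibre of a plank of depth at least $i$. We take the part over $0\le x\le1$ and shift it vertically by at most $\omega^{6i}$.

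A *weight* is a $(1/s)$-Lipschitz function $\alpha:[0,1]\to[0,1]$ with $\int\alpha\ge1-R^{-5}$.

A *flow of level $i$* is a function $\rho$ on $[0,1]\times\mathbb R^2$, given as a finite sum of terms
$$\alpha(x)\,\varphi(y-p'x,\ z-v'x).$$
Here $\alpha$ is a weight and $(1,p',v')$ is the long direction of a plank. The function $\varphi\ge0$ is in $L^2$ and vanishes outside the starting points of that plank's level-$i$ needles.

The densities $\varphi$ define a measure $\mu$ on weighted needles. To compute $\int F\rho$, integrate $\alpha F\,dx$ along each needle, and then integrate with respect to $\mu$.

Define
$$\Psi(\rho)=\int(2\rho-\rho^2).$$
Every flow vanishes outside $U'$, so $\Psi(\rho)\le|U'|$. This potential is a dual form of the classical modulus of a curve family [14].

**Lemma 8.** Every flow can be replaced by one of the same level, without decreasing $\Psi$, such that for every convex set $E$,
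$$\mu\{\text{needles contained in }E\}\le2|E|.\tag{3}$$

*Proof.* Keep the planks and weights fixed, and maximize $\Psi$ over the densities $\varphi$. All terms are nonnegative, so a maximizing sequence is bounded in $L^2$. Since $\Psi$ is concave and continuous, a weak limit attains the maximum.

Let $\rho'\le\rho$ be the contribution of the needles contained in $E$. Scaling it down cannot increase $\Psi$, so $\int\rho'\rho\le\int\rho'$. Hence
$$\Big(\int\rho'\Big)^2\le|E|\int\rho'^2\le|E|\int\rho'.$$
Every weight has integral at least $1/2$, which gives (3). ∎

Let $n_i$ be the number of copies of depth $i$. (The formula size $n_0$ plays no role until Section 6.) For a small absolute constant $c_1>0$, put
$$a=Rs/2,\qquad\gamma=c_1\,GRM/\log^2R.$$

**Lemma 9 (energy increment).** In the No case, let $0\le i<k$. For every flow $\rho$ of level $i+1$, some flow of level $i$ has potential at least $\Psi(\rho)+n_i\,a\gamma\,\omega^{7i}$.

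*Proof of Proposition 7.* Start with the zero flow and apply Lemma 9 for $i=k-1,\dots,0$. We have $n_i\omega^{7i}\ge(Q/32)(1-\eta)^i$ and $k\ge1/\eta$. Therefore
$$|U'|\gtrsim\frac{Qa\gamma}\eta\gtrsim\frac{G}{\log^2R}\,RQ.\qquad∎$$

## 5. Proof of the energy increment

Use depth-$i$ coordinates, in which the required increment is $n_ia\gamma$. Assume (3), and suppose that no flow of level $i$ achieves this increment. We will construct a cover of $X$ that contradicts Lemma 4.

All planks named in this section have depth $i$. The sheet of such a plank $P$ is given by $|y-y_0-px|<s$ and $\zeta_P=0$, where
$$\zeta_P=z-z_0-\sigma x-(t+c)y-(q-c)(y-y_0).$$
This defines its position $(y_0,z_0)$. Its *sleeve* is
$$T(P)=\{0\le x\le1,\ \ |y-y_0-px|\le s/2,\ \ |\zeta_P|\le h\},$$
which has volume $2sh$.

Consider a needle of $\rho$ with relative slope $e$, extended to $|x|\le4$. At each of its points, and for $0<\lambda\le1$,
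$$|y-y_0-px|\le(1-\lambda)s\quad\Longrightarrow\quad|\zeta_P|\ge\lambda s|e|-\omega^6.\tag{4}$$
Indeed, its fibre lies within vertical distance $\omega^6$. The fibre stays directly above or below the sheet of $P$ while $x$ changes by less than $\lambda s$ in either direction, and it cannot meet that sheet.

### Step 1. Few columns contain a nearly empty sleeve

Call $P$ *bad* if $\int_{T(P)}\rho<|T(P)|/4$. A column of a copy is *bad* if it contains a bad plank.

**Claim A.** On average, a copy has at most $N/50$ bad columns.

*Proof.* Suppose not, and choose one bad plank from each bad column. We will add their sleeves to the flow. The grouping and rescaling below follow the use of Kakeya estimates in [6].

Suppose two sleeves meet at $(x,y,z)$. Both sheets lie over the square of radius $s/5$ about $(x,y)$. Their height difference does not vanish on this square and is at most $2h$ in absolute value at its centre. Their gradients therefore differ by at most $10h/s$ in each coordinate.

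Group the chosen planks by their module and by $\lfloor sc\rfloor$. Keep the parity of $\lfloor sc\rfloor$ that contains at least half of them. Sleeves in different groups are now disjoint.

Consider a group of $n'$ planks with $c_0\le c<c_0+1/s$, and apply the map
$$(x,y,z)\mapsto\big(x,\ y,\ s(z-\sigma x-(t+c_0)y)\big).$$
Each sleeve then lies within $O(s)$ of its axis, a segment of length between $1$ and $2$ with direction $(1,\,p,\,s(q-c_0)p)$. These directions are $\gtrsim s$ apart. Indeed, different values of $u$ separate the second coordinate, and planks with equal $u$ have different $c$.

Let $\mu_0$ be a large constant times $\kappa$. Divide $[0,1]$ into intervals of length $s$. *Mark* an interval for $P$ if some point of $T(P)$ over it lies in more than $\mu_0$ of the sleeves.

Let $E$ be the set of points within distance $Cs$ of more than $\mu_0$ axes, for a suitable absolute constant $C$. Then $|E|\lesssim n's^2/\mu_0$. Over each interval marked for $P$, the set $E$ contains an $s$-ball centred on the axis of $P$.

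If $P$ has more than $R^{-5}/(3s)$ marked intervals, then $E$ fills at least an $R^{-6}$ fraction of an $s$-tube along its axis. A constant fraction of these tubes have $s$-separated directions. By (1), the number of such planks is $O(\kappa|E|/s^2)\le n'/2$. Discard them.

For each remaining plank, put
$$\alpha_P(x)=\min\{1,\ \operatorname{dist}(x,\text{marked intervals})/s\}.$$
This is a weight. So $\rho_T=\sum_P\alpha_P\mathbf 1_{T(P)}$, summed over all groups, is a flow of level $i$ with $\rho_T\le\mu_0$. Since the planks are bad,
$$\Psi\Big(\rho+\frac{\rho_T}{\mu_0}\Big)-\Psi(\rho)=\frac1{\mu_0}\int\Big(2\rho_T-2\rho_T\rho-\frac{\rho_T^2}{\mu_0}\Big)\ge\frac{1.8-0.5-1}{\mu_0}\sum_P|T(P)|.$$
This is $\gtrsim n_iNsh/\kappa=n_i\,sN\beta R^4$. But $a\gamma\lesssim sN\beta R^3$, so the required increment is achieved, a contradiction. ∎

### Step 2. A filled sleeve forces slits

Partition the planks of each copy into *bundles* according to the values $\lfloor Ry_0/h\rfloor$ and $\lfloor z_0/h\rfloor$. A bundle $B$ is *good* if it contains a plank that is not bad. For a good bundle, fix such a plank $P_B$ and define
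$$w_j(B)=\frac1h\,\mu\{\text{needles of type }j\text{ meeting }T(P_B)\}.$$
By (4) with $\lambda=1/2$, no steep needle meets $T(P_B)$. Each needle meets the sleeve over an $x$-interval of length at most $2s$. Hence $\sum_jw_j(B)\ge1/4$. Setting $J(B)=\{j:w_j(B)\ge1/(8R)\}$, we obtain
$$\sum_{j\in J(B)}w_j(B)\ge1/8.\tag{5}$$

We now define test functions that detect slits. Fix a smooth function $0\le\chi\le1$ that is supported in $[0,1]\times[-1,2]$ and equals $1$ on $[\frac14,\frac34]\times[-\frac12,\frac32]$. For a plank $P$ and $j\in\mathcal J$, put
$$\psi_{P,j}=\zeta_P-j\Big(x-\frac{y-y_0}p\Big),\qquad\chi_P=\chi(x,y-y_0),\qquad g_{P,j}=\chi_P\,\mathbf 1_{\{|\psi_{P,j}|\le a\}}.$$

Let $K$ denote averaging over vertical shifts in $[-10h,10h]$. Define the positive semidefinite form
$$[F,F']=\langle F,(I-K^2)F'\rangle.$$
The function $K\rho$ is a flow of level $i$, and $\Psi(K\rho)-\Psi(\rho)=[\rho,\rho]$. By our assumption,
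$$[\rho,\rho]<n_ia\gamma.\tag{6}$$

We have $(K^2-I)g_{P,j}=\chi_P\,\theta(\psi_{P,j})$, where $\theta=(K^2-I)\mathbf 1_{[-a,a]}$. Since $K^2$ has a triangular kernel:

- $\theta$ is even, has integral $0$, and is supported in $[-21h,21h]$;
- $\|\theta\|_1\le4a$, and $\theta\le a/h$ everywhere;
- $\theta(\xi)\ge0$ for $|\xi|>a$, and $\theta(\xi)\ge a/(40h)$ for $a<|\xi|\le14h$.

**Claim B.** If $P$ lies in a good bundle $B$ and $j\in J(B)$, then $-[\rho,g_{P,j}]\gtrsim a\,w_j(B)$.

*Proof.* Write $\psi=\psi_{P,j}$. Each needle contributes $\int\alpha\,\chi_P\,\theta(\psi)\,dx$ to $-[\rho,g_{P,j}]$. Along the needle, $\psi$ is affine in $x$, with slope
$$e'=e-j+jp'/p.$$

*Needles of type $j$.* Here $|e'|\le2s^2$. Suppose the needle passes over the support of $\chi_P$. Then its extension satisfies $y=y_0+px$ at some $|x|\le3$. At that point $\psi=\zeta_P$, and (4) gives $|\psi|\ge s(R-s^2)-\omega^6$. So $|\psi|>a$ along the whole needle, and its contribution is nonnegative.

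A needle counted by $w_j(B)$ satisfies $|\psi_{P_B,j}|\le2h$ and $y-y_0\in[-\frac12,\frac32]$ throughout. Apart from terms common to the copy and to $j$, the function $\psi_{P,j}$ equals
$$-z_0-(q-c-j/p)(y-y_0).$$
The coefficient $q-c-j/p$ has absolute value at most $3R$ and varies by at most $4h$ within a copy. Within a bundle, $z_0$ varies by at most $h$ and $y_0$ by at most $h/R$. Hence $|\psi-\psi_{P_B,j}|\le12h$ on the needle.

So $a<|\psi|\le14h$, and the needle contributes $\gtrsim a/h$. The total contribution of type $j$ is $\gtrsim a\,w_j(B)$.

*Other needles.* These have $|e'|\ge1/2$. Consider those with $\Delta\le|e'|\le2\Delta$ and nonzero contribution. They lie in the set
$$\{0\le x\le1,\ \ |y-y_0|\le3,\ \ |\psi|\le2\Delta+21h\}.$$
By (3), their measure is $O(\Delta)$. Also, since $\int\theta=0$, every Lipschitz function $F$ on $\mathbb R$ satisfies
$$\Big|\int F(x)\,\theta(\psi)\,dx\Big|\lesssim\operatorname{Lip}(F)\,\frac{ah}{e'^2}.\tag{7}$$

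For steep needles, apply (7) to $F=\alpha\chi_P$, whose Lipschitz constant is $O(1/s)$. Summing over dyadic $\Delta\ge\Lambda/8$ gives $O(ah/(s\Lambda))=O(ah)$.

The remaining needles have another type, so $|e'|\le R$. Apply (7) to $F=\chi_P$; the dyadic sum is again $O(ah)$. Restoring the factor $\alpha$ lowers each needle's contribution by at most $R^{-5}a/h$. The relevant needles have total measure $O(R)$.

Altogether, the other needles contribute at least $-O(a/R^2)$. This is negligible because $w_j(B)\ge1/(8R)$. ∎

### Step 3. Different slits are nearly orthogonal

From now on, a *line* means a grid line in a specified copy. The test function $g_{P,j}$ *belongs to* the line of direction $j$ through the grid point of $P$.

**Claim C.** Let $w\ge1/(8R)$. Let $\mathcal G$ be a family of functions $g_{P,j}$, each with $P$ in a good bundle $B$ satisfying $w_j(B)\ge w$. Suppose that at most $R^2$ of them belong to any one line, and that those belonging to the same line are orthogonal for $[\cdot,\cdot]$. Then
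$$|\mathcal G|\lesssim n_i\gamma/w^2.$$

*Proof.* Take $g=g_{P,j}$ and $g'=g_{P',j'}$, with associated functions $\psi$ and $\psi'$. The difference $\psi-\psi'$ is an affine function of $(x,y)$. Integrating in $z$ gives
$$[g,g']=-\iint\chi_P\,\chi_{P'}\,\Theta(\psi-\psi')\,dx\,dy,\qquad\Theta=\theta*\mathbf 1_{[-a,a]}.\tag{8}$$
The function $\Theta$ is even, has integral $0$, is supported in $[-22h,22h]$, and satisfies $\|\Theta\|_1\le8a^2$.

Let $\Delta=|\nabla(\psi-\psi')|$, and integrate first in the direction of this gradient. Using either $\|\Theta\|_1$ alone or a second-order Taylor expansion of $\chi_P\chi_{P'}$, we get
$$|[g,g']|\lesssim a^2\min(\Delta^{-1},\Delta^{-3}).$$

By (2), the plane $\psi=0$ has gradient within $O(Rs)$ of the point
$$(\sigma+j,\ t+r)\in\mathbb Z\times d\mathbb Z.$$
This point determines the line. Its first coordinate determines $\sigma$ and $j$. Its second then determines $t$, $c$ and $v-ju$, because $|(v-ju)d|\le2h$.

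The error $O(Rs)$ is much smaller than $d$. Summing over the lattice, the functions $g'$ belonging to other lines satisfy
$$\sum_{g'}|[g,g']|\lesssim R^2a^2\Bigg(\sum_{\iota=1}^{1/d}\frac1{\iota d}+\sum_{\Delta=1,2,4,\dots}\frac{\Delta^2}d\,\Delta^{-3}\Bigg)\lesssim\frac{R^2a^2\nu}d=\frac a2.$$
This is a variant of Córdoba's $L^2$ argument [15].

We also have $[g,g]\le\|g\|_2^2\le6a$. Thus $F=\sum_{g\in\mathcal G}g$ satisfies $[F,F]\lesssim a|\mathcal G|$. Claim B and Cauchy–Schwarz give
$$(aw|\mathcal G|)^2\lesssim[\rho,F]^2\lesssim[\rho,\rho]\,a|\mathcal G|.$$
Now apply (6). ∎

### Step 4. Extracting a cover

A good bundle $B$ *uses* a line of direction $j$ if $j\in J(B)$ and $B$ has a plank on that line. Call the line:

- *heavy* if some bundle using it has $w_j(B)\ge1/(64\log R)$;
- *crowded* if at least $R^6$ bundles use it.

Apply Claim C with one function per line. It shows that there are $O(n_i\gamma R^2)$ used lines and $O(n_i\gamma\log^2R)$ heavy lines.

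For a crowded line, take one test function belonging to it from each bundle that uses it. By (8), two of these are orthogonal unless $|y_0-y_0'|\le3$ and $|\psi-\psi'|\le22h$ somewhere on the support of $\chi_P\chi_{P'}$. On that support, (2) gives
$$\psi-\psi'=z_0'-z_0+(r-c)(y_0-y_0')+O(Rs),\qquad|r-c|\le3R.$$
For a fixed function, this leaves $O(R^3)$ possible values of $\lfloor Ry_0'/h\rfloor$, each with $O(1)$ values of $\lfloor z_0'/h\rfloor$. We can therefore greedily select $R^2$ mutually orthogonal functions for each crowded line. Claim C with $w=1/(8R)$ shows that there are $O(n_i\gamma)$ crowded lines.

By Claim A and Markov's inequality, some copy has simultaneously:

- at most $N/10$ bad columns;
- $O(\gamma R^2)$ used lines;
- $O(\gamma\log^2R)$ lines that are heavy or crowded.

Fix this copy, and choose $D\subseteq\mathcal J$ uniformly among the sets of size $R/2$. Call a line *unlucky* if it is not crowded and some bundle using it satisfies
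$$|J(B)|>8\log R\quad\text{and}\quad J(B)\subseteq D.$$
Since $\Pr[J(B)\subseteq D]\le2^{-|J(B)|}$, the expected number of unlucky lines is at most
$$O(\gamma R^2)\cdot R^6\cdot R^{-8}=O(\gamma).$$
Fix a $D$ that achieves this bound.

Take all bad columns, all used lines with direction outside $D$, and all heavy, crowded or unlucky lines. We claim that they cover $X$. Consider a point of $X$ and the bundle $B$ of its plank.

1. If $B$ is not good, the point lies in a bad column.
2. If $B$ is good and $J(B)\not\subseteq D$, the point lies on a used line with direction outside $D$.
3. If $J(B)\subseteq D$ and $|J(B)|\le8\log R$, the point lies on a heavy line, by (5).
4. If $J(B)\subseteq D$ and $|J(B)|>8\log R$, the point lies on a crowded or unlucky line.

The total number of lines in this cover is $O(\gamma R^2)=O(\beta R^4N)\le L/100$. Only $O(\gamma\log^2R)=O(c_1GRM)$ of them have direction in $D$. For small $c_1$, this contradicts Lemma 4. This proves Lemma 9, and with it Proposition 7. ∎

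## 6. Proofs of the theorems

Add the piece $[0,1]^2\times[0,2]$ to $\mathcal I_k$. In the Yes case, Lemma 5 gives an axis-parallel container of volume at most $2|\mathsf B|$.

Any convex container $\mathsf C$ now contains a vertical segment of length $2$. So $\mathsf C+[-1,1]e_3$ lies in a translate of $2\mathsf C$. In the No case, Proposition 7 gives
$$|\mathsf C|\gtrsim\frac G{\log^2R}\,|\mathsf B|\gtrsim\frac G{\log^2G}\,|\mathsf B|.$$
Thus both container problems have a gap $\gtrsim G/\log^2G$.

The instance has $s^{-O(k)}$ pieces, with rational coordinates of $O(k\log(1/s))$ bits. Since $\nu$ and $\log(1/s)$ are $O(R\log m)$, it can be constructed from $\mathcal H$ in time
$$\exp\big(O(\kappa R^{13}\log^2m)\big).\tag{9}$$
Below, $n_0$ again denotes the size of the SAT formula.

**Proof of Theorem 1.** Choose a constant $G$ for which the gap exceeds the approximation ratio. Then $R$ is constant, and $m$ and $1/s$ are polynomial in $n_0$. For any fixed $0<\varepsilon'<1$, (WZ) shows that $\kappa=\lceil m^{\varepsilon'}\rceil$ satisfies (1) for all large $n_0$.

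Running the approximation algorithm on the instance decides SAT with probability at least $9/10$, in time $\exp(O(m^{\varepsilon'}\log^2m))$. Since $\varepsilon'$ is arbitrary, the theorem follows. ∎

**Proof of Theorem 2.** Take $G=\lceil\log n_0\rceil$. Then $R$, $\log m$ and $\log(1/s)$ are polylogarithmic in $n_0$. By the hypothesis on $\mathsf K$, a polylogarithmic $\kappa$ satisfies (1).

By (9), the reduction takes quasi-polynomial time, and the number of pieces satisfies $\log n\le(\log n_0)^{O(1)}$. The gap is $\gtrsim\log n_0/(\log\log n_0)^2$. This exceeds $(\log n)^c$ for a small constant $c>0$. ∎

**Bin and strip packing.** Fix $0<\delta\le1$ and rescale the axes so that the Yes container becomes $[0,\delta]^3$. All pieces then have coordinate widths at most $\delta$. A Yes instance fits in one unit bin. Bins placed in a row form a box, so a No instance needs $\gtrsim\delta^3G/\log^2G$ bins. The same bound holds for the height of a strip with unit square base. Both theorems therefore apply to the bin and strip problems studied in [6].

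**Higher dimensions.** In $\mathbb R^{3+l}$, multiply every piece by $[0,1]^l$. The Yes packing extends directly. Now take any packing in a convex container $\mathsf C$. For almost every $\xi\in[0,1)^l$, the interior of each piece meets exactly one of the slices $\mathbb R^3\times\{\xi+\iota\}$ with $\iota\in\mathbb Z^l$. Placing these slices far apart in $\mathbb R^3$ gives a packing of $\mathcal I_k$. In the No case, apply Proposition 7 and integrate over $\xi$ to get
$$2^{3+l}|\mathsf C|\ge|\mathsf C+[-1,1]e_3|\gtrsim\frac G{\log^2G}\,|\mathsf B|.$$
So both theorems hold in every fixed dimension at least three.

**Open questions.** The reduction is randomized and superpolynomial, so it does not give Theorem 1 under $\mathrm P\ne\mathrm{NP}$ alone. The correct exponent of $\log n$ also remains unknown.

## References

1. H. Alt, N. Scharf. Approximating smallest containers for packing three-dimensional convex objects. ISAAC 2016; arXiv:1601.04585.
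2. H. Alt, M. de Berg, C. Knauer. Approximating minimum-area rectangular and convex containers for packing convex polygons. *J. Comput. Geom.*, 2017; corrigendum 2020.
3. A. Kurpisz, S. Suter. Improved approximations for translational packing of convex polygons. ESA 2023; arXiv:2308.08523.
4. D. Kar, A. Khan, M. Rau. Improved approximation algorithms for three-dimensional bin packing. ICALP 2025; arXiv:2503.08863.
5. H. Alt, S. Cabello, O. Cheong, J. Park, N. Seiferth. Packing $d$-dimensional balls into a $(d+1)$-dimensional container. arXiv:2110.12711.
6. A. Aamand, M. Abrahamsen, S. Bartlmae. Polylogarithmic approximation for packing convex polyhedra. arXiv:2611.26352.
7. A. Aamand, M. Abrahamsen, S. Bartlmae, A. Khan, L. Kleist, C. D. Tóth. Online geometric packing through online TSP scheduling. arXiv:2607.22179.
8. M. Abrahamsen, J. Conradi, A. Khan, J. Stade, S. Wong, S. Yan, H. Zhang. Stacking stars: minimum-area packing with and without rotation. arXiv:2611.07100.
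9. H. Wang, J. Zahl. Volume estimates for unions of convex sets, and the Kakeya set conjecture in three dimensions. arXiv:2502.17655.
10. R. Raz. A parallel repetition theorem. *SIAM J. Comput.* 27, 1998. For the regular instances, see U. Feige, A threshold of $\ln n$ for approximating set cover, *J. ACM* 45, 1998.
11. C. Lund, M. Yannakakis. On the hardness of approximating minimization problems. *J. ACM* 41, 1994.
12. J. Balogh, R. Morris, W. Samotij. Independent sets in hypergraphs. *J. Amer. Math. Soc.* 28, 2015. D. Saxton, A. Thomason. Hypergraph containers. *Invent. Math.* 201, 2015.
13. J. Balogh, J. Solymosi. On the number of points in general position in the plane. arXiv:1704.05089.
14. B. Fuglede. Extremal length and functional completion. *Acta Math.* 98, 1957.
15. A. Córdoba. The Kakeya maximal function and the spherical summation multipliers. *Amer. J. Math.* 99, 1977.
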